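# Oriented cycles in strong digraphs of large chromatic number: a linear bound for two blocks and a polynomial bound in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim, Ma and Park proved that a strong digraph containing no cycle with two blocks of lengths at least $k$ and $\ell$ has chromatic number $O((k+\ell)^2)$, and asked for a linear bound. We prove the bound $6k+3\ell-7$ for $k\ge \ell\ge 1$ and $k\ge2$, which is optimal up to a factor of 6. We also prove that, for every oriented cycle $C$ on $n$ vertices, a strong digraph containing no subdivision of $C$ has chromatic number at most $n^3+n$. This confirms a conjecture of Cohen, Havet, Lochet and Nisse.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs, but pairs of opposite arcs are allowed. Adjacency, neighbours, degeneracy and the chromatic number $\chi$ refer to the underlying simple graph. *Strong* means strongly connected.

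A $c(k,\ell)$ is an oriented cycle formed by two internally disjoint directed paths from one vertex to another, of lengths at least $k$ and at least $\ell$. More generally, a $c(a_1,b_1,\dots,a_q,b_q)$ is an oriented cycle that can be traversed as at least $a_1$ forward arcs, then at least $b_1$ backward arcs, and so on, ending with at least $b_q$ backward arcs. These cycles are exactly the subdivisions of the oriented cycle whose *blocks* (maximal directed subpaths) have lengths $a_1,b_1,\dots,a_q,b_q$.

### Previous results

Bondy [6] proved that every strong digraph $D$ with at least two vertices has a directed cycle of length at least $\chi(D)$. Addario-Berry, Havet and Thomassé [1] asked for an analogue for cycles with two blocks.

Cohen, Havet, Lochet and Nisse [8] showed that a strong digraph $D$ with no $c(k,\ell)$ has $\chi(D)=O((k+\ell)^4)$. For $\ell=1$ they obtained $\chi(D)\le\max\{k+1,2k-4\}$. Kim, Kim, Ma and Park [10] improved the general bound to

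$$\chi(D)\le 2(2k-3)(k+2\ell-1)\qquad(k\ge\ell\ge1,\ k\ge2),\tag{1}$$

and asked whether $O(k+\ell)$ is possible. To our knowledge, (1) is still the best general bound; see the recent account in [11].

Linear bounds are known for digraphs with a Hamiltonian directed path [3] and for Hamiltonian digraphs. The following is the only external result that our proofs use.

**Theorem A** (Kim, Kim, Ma and Park [10]). *Let $k,\ell$ be positive integers with $k+\ell\ge3$. A digraph with a directed Hamiltonian cycle and no $c(k,\ell)$ is $(k+\ell-1)$-degenerate.*

Zheng, Lu, Wang and Chen [11] recently lowered this degeneracy to $k+\ell-2$ when $k+\ell\ge6$.

Cohen, Havet, Lochet and Nisse [8] also conjectured that, for every oriented cycle $C$, strong digraphs with no subdivision of $C$ have bounded chromatic number. For cycles with more than two blocks, the cases known to us are the following.

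- For $c(1,1,1,1)$ the bound is $24$ [8].
- For $c(k,1,1,1)$ the bound is $O(k)$, by a result of Al-Mniny (see [4]).
- For $c(k_1,1,k_3,1)$ the bound is $O((k_1+k_3)^2)$ [4].
- For $c(k,1,1,1,1,1)$ the bound is $7\cdot24^2k$ [5].

El Joubbeh [9] proved the conjecture for Hamiltonian digraphs, with a linear bound.

### New results

Our first theorem answers the question of Kim, Kim, Ma and Park.

**Theorem 1.** *Let $k\ge\ell\ge1$ and $k\ge2$. Every strong digraph $D$ with no $c(k,\ell)$ satisfies*
$$\chi(D)\le 6k+3\ell-7.$$

This is smaller than (1) for every $k\ge3$. The complete digraph on $k+\ell-1$ vertices has no $c(k,\ell)$, so the bound is optimal up to a factor of 6.

Our second theorem proves the conjecture of Cohen, Havet, Lochet and Nisse. For a positive integer $b$, put
$$z(b)=b(b+1)(3b-1).$$
Note that $z(b)=4b^3-b(b-1)^2\le 4b^3$.

**Theorem 2.** *Let $a_1,b_1,\dots,a_q,b_q$ be positive integers with sum at least $3$. Every strong digraph $D$ with no $c(a_1,b_1,\dots,a_q,b_q)$ satisfies*
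$$\chi(D)\le 2\sum_{i=1}^q\bigl(a_i+z(b_i)\bigr).$$
*Consequently, if $C$ is any oriented cycle on $n$ vertices, then every strong digraph with no subdivision of $C$ has chromatic number at most $n^3+n$.*

Theorem 2 also improves the special cases listed above. It gives $2(k_1+k_3)+16$ for $c(k_1,1,k_3,1)$ and $2k+28$ for $c(k,1,1,1,1,1)$. For two blocks it gives $\chi(D)\le 2k+8\ell^3$, which is better than Theorem 1 when $\ell$ is small compared with $k^{1/3}$.

### Method

Both proofs grow a strong set of vertices by *layers* (Section 2). Arcs between distinct layers join only consecutive ones, so two palettes suffice for all layers, as in the usual breadth-first levelling argument.

For Theorem 1 we add long ears for as long as possible before each layer. The layers then have small chromatic number, and the long ears are coloured by a degeneracy argument. Treating long and short cycles separately is an idea from [10]. Ear decompositions were used to colour strong digraphs by Chen, Ma and Zang [7].

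For Theorem 2 we order a layer linearly, concatenate zigzag paths along this order, and close the cycle through the earlier layers. The zigzags play a role similar to that of the secant edges in [3, 9].

## 2. Layers

A *path* is directed unless it is called an oriented path. Its *length* is its number of arcs, which may be zero. We write $P[x,y]$ for the part of $P$ from $x$ to $y$.

Throughout this section, $D$ is a strong digraph with vertex set $V$. For $X\subseteq V$ we write $\chi(X)=\chi(D[X])$, and $N(X)$ is the set of vertices outside $X$ that have a neighbour in $X$. A set $R\subseteq V$ is *strong* if it is nonempty and $D[R]$ is strong.

An *$R$-ear* is a directed walk $u\,x_1\cdots x_t\,v$ with $t\ge1$, where $u,v\in R$ (possibly $u=v$) and $x_1,\dots,x_t$ are distinct vertices outside $R$. Its *length* is $t+1$, and $x_1,\dots,x_t$ are its *inner vertices*. Adding the inner vertices of an $R$-ear to a strong set $R$ gives a strong set.

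A *skeleton* of a set $Y\subseteq V$ is an acyclic spanning subdigraph $A$ of $D[Y]$ such that any two vertices adjacent in $D[Y]$ are joined by a path of $A$, in one direction or the other. Every arc-maximal acyclic spanning subdigraph of $D[Y]$ is a skeleton, because adding a missing arc would close a directed cycle.

The next lemma is the classical Gallai–Roy argument.

**Lemma 3.** *Let $A$ be a skeleton of $Y$, and let $t\ge1$. The set of vertices of $Y$ at which no path of length $t$ in $A$ ends has chromatic number at most $t$.*

*Proof.* Let $h(v)$ be the greatest length of a path of $A$ ending at $v$. Since $A$ is acyclic, $h$ strictly increases along every arc of $A$. Hence adjacent vertices of $Y$ have different values of $h$. On the set in question, $h$ takes values in $\{0,\dots,t-1\}$. ∎

Let $R$ be a strong set. An acyclic subdigraph $A$ of $D-R$ is *anchored* if every source of $A$ has an in-neighbour in $R$ and every sink of $A$ has an out-neighbour in $R$. A *layer over $R$* is a set $Y$ with $N(R)\subseteq Y\subseteq V\setminus R$, together with an anchored skeleton $A$ of $Y$.

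**Lemma 4.** *Let $R\ne V$ be a strong set. Then a layer over $R$ exists. Moreover, every layer $(Y,A)$ over $R$ has the following properties.*

1. *Every path of $A$ is part of an $R$-ear whose inner vertices form a path of $A$.*
2. *The set $Y$ is nonempty, and $R\cup Y$ is strong.*

*Proof.* The empty digraph is anchored. Choose an anchored $A$ that is maximal under inclusion, and let $Y=V(A)$. Adding an arc between vertices of $Y$ creates no new source or sink. So $A$ is an arc-maximal acyclic spanning subdigraph of $D[Y]$, and hence a skeleton.

Suppose that there is a vertex $v\in N(R)\setminus Y$. By reversing all arcs if necessary, we may assume that $v$ has an in-neighbour in $R$. Let $P$ be a shortest path from $v$ to $R\cup Y$, and put $A'=A\cup(P-R)$.

No new arc has its tail in $Y$, so $A'$ is acyclic. Its only new source is $v$. It has a new sink only if $P$ ends in $R$. That sink is then the penultimate vertex of $P$, which has an out-neighbour in $R$. Thus $A'$ is anchored, contradicting maximality. Hence $N(R)\subseteq Y$, and $(Y,A)$ is a layer.

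For property 1, extend the given path in $A$ backwards to a source and forwards to a sink, and use that $A$ is anchored. In particular, every vertex of $Y$ lies on an $R$-ear inside $R\cup Y$, so $R\cup Y$ is strong. Finally, $Y\supseteq N(R)\neq\emptyset$. ∎

## 3. The linear bound for two blocks

In this section $k\ge\ell\ge1$ and $k\ge2$, and $D$ is a strong digraph on $V$ with no $c(k,\ell)$. Fix a vertex $r$.

An *ear sequence* is a sequence $P_1,\dots,P_m$ together with sets
$$\{r\}=S_0\subset S_1\subset\dots\subset S_m=V,$$
where $P_j$ is an $S_{j-1}$-ear and $S_j\setminus S_{j-1}$ is its set of inner vertices. Every $S_j$ is strong.

Each vertex $x\ne r$ is an inner vertex of exactly one $P_j$, which we call *the ear of $x$*. Let $\alpha(x)$ and $\beta(x)$ be the numbers of arcs of this ear before and after $x$, respectively. Thus the ear has length $\alpha(x)+\beta(x)$.

**Lemma 5.** *Fix an ear sequence, and let $y$ be an inner vertex of $P_j$. If $\alpha(y)\ge k$, then $y$ has at most $\ell$ neighbours $x\in S_{j-1}\setminus\{r\}$ with $\alpha(x)\ge k$. The same statement holds with $\beta$ in place of $\alpha$.*

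*Proof.* Reversing all arcs exchanges $\alpha$ and $\beta$ and creates no $c(k,\ell)$. So it suffices to treat $\alpha$.

For $x\ne r$, define the *successor* and *predecessor* of $x$ to be the next and the previous vertex on the ear of $x$. Taking a successor either advances among the inner vertices of the same ear, or moves to an inner vertex of an earlier ear, or moves to $r$. Therefore, starting from any $x\in S_{j-1}$ and repeatedly taking successors gives a path from $x$ to $r$ in $D[S_{j-1}]$. Likewise, repeatedly taking predecessors traces backwards a path $O_x$ from $r$ to $x$ in $D[S_{j-1}]$.

Let $u$ be the first vertex of $P_j$, and let $I$ be the successor path from $u$ to $r$. Let $x\in S_{j-1}\setminus\{r\}$ be a neighbour of $y$ with $\alpha(x)\ge k$. We claim that

$$\text{every path from $u$ to $x$ in $D[S_{j-1}]$ has length at most $\ell-1$.}\tag{2}$$

Suppose that $Q$ is such a path of length at least $\ell$. The path $P_j[u,y]$ has length at least $k$ and meets $Q$ only in $u$. These two paths and an arc between $x$ and $y$ form a $c(k,\ell)$, whichever direction that arc has. This contradiction proves (2).

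Next we show that $x$ lies on $I$. Suppose not. Then no inner vertex preceding $x$ on the ear of $x$ lies on $I$, because successors lead from such a vertex to $x$. So the last $\alpha(x)$ vertices of $O_x$ are not on $I$.

Let $w$ be the last vertex of $O_x$ that lies on $I$; it exists because $r$ lies on both paths. Then $I[u,w]$ followed by $O_x[w,x]$ is a path in $D[S_{j-1}]$ of length at least $\alpha(x)\ge k\ge\ell$. This contradicts (2).

Hence $x$ lies on $I$, and by (2) it is one of the first $\ell$ vertices of $I$. Since $I$ does not depend on $x$, the lemma follows. ∎

**Lemma 6.** *For every ear sequence, the set*
$$X=\{x\ne r:\ \alpha(x)\ge k\ \text{ or }\ \beta(x)\ge k\}$$
*satisfies $\chi(X)\le 2k+3\ell-1$.*

*Proof.* Let $X^+=\{x\in X:\alpha(x)\ge k\}$ and $X^-=X\setminus X^+$.

Let $U$ be a nonempty subset of $X^+$. Let $j$ be the least index with $U\subseteq S_j$, and put $U'=U\setminus S_{j-1}$. Then $U'$ is a nonempty set of inner vertices of $P_j$.

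Since $S_{j-1}$ is strong, $P_j$ is contained in a directed cycle. Apply Theorem A to the subdigraph induced by the vertices of this cycle. It shows that some $y\in U'$ has at most $k+\ell-1$ neighbours in $U'$. By Lemma 5, $y$ has at most $\ell$ neighbours in $U\setminus U'$. Hence $D[X^+]$ is $(k+2\ell-1)$-degenerate, and
$$\chi(X^+)\le k+2\ell.$$

Now let $U$ be a nonempty subset of $X^-$, and define $j$ and $U'$ in the same way. Every vertex of $X^-$ has $1\le\alpha\le k-1$ and $\beta\ge k$. The first condition gives $|U'|\le k-1$. By the second condition and Lemma 5, each $y\in U'$ has at most $\ell$ neighbours in $U\setminus U'$. Hence $D[X^-]$ is $(k+\ell-2)$-degenerate, and
$$\chi(X^-)\le k+\ell-1.$$

Adding the two bounds proves the lemma. ∎

**Proof of Theorem 1.** Call an ear *long* if its length is at least $2k-1$. Put $R_0=Y_0=\{r\}$. For $i=1,2,\dots$, as long as the strong set $R_{i-1}$ is not $V$, perform the following steps.

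1. Start from $R_{i-1}$. While the current set has a long ear, add the inner vertices of such an ear. Let $R_i'$ be the resulting strong set. There is no long $R_i'$-ear.
2. If $R_i'=V$, put $Y_i=\emptyset$. Otherwise let $(Y_i,A_i)$ be a layer over $R_i'$. Put $R_i=R_i'\cup Y_i$.

By Lemma 4, each $R_i$ is strong and the process ends with $R_i=V$.

*Colouring the layers.* The skeleton $A_i$ has no path of length $2k-3$. Indeed, by Lemma 4 such a path would extend to an $R_i'$-ear of length at least $2k-1$. Lemma 3 therefore gives $\chi(Y_i)\le2k-3$. This bound also holds for $Y_0$, since $k\ge2$.

We have $Y_i\subseteq R_{i+1}'$ and $N(R'_{i+1})\subseteq Y_{i+1}$. So every neighbour of a vertex of $Y_i$ lies in $R_{i+1}$. Hence there is no arc between $Y_i$ and $Y_j$ when $j\ge i+2$. Using one palette for even indices and another for odd indices, we obtain
$$\chi\Bigl(\bigcup_iY_i\Bigr)\le 4k-6.$$

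*Colouring the remaining vertices.* Since $D[R_i]$ is strong, every nonempty proper subset $S$ of $R_i$ has an $S$-ear inside $D[R_i]$. So we can pass from $R_i'$ to $R_i$ by adding ears one at a time. Together with the long ears from step 1, in the order of construction, these ears form an ear sequence of $D$.

Every vertex $x\notin\bigcup_iY_i$ is an inner vertex of a long ear of this sequence. Thus $\alpha(x)+\beta(x)\ge2k-1$, and $x$ belongs to the set $X$ of Lemma 6. Consequently
$$\chi(D)\le(4k-6)+(2k+3\ell-1)=6k+3\ell-7.\qquad∎$$

## 4. Zigzags in ordered digraphs

An *ordered digraph* is a digraph with a linear order $<$ on its vertices. It need not be strong. An arc $u\to v$ is *ascending* if $u<v$ and *descending* otherwise.

We traverse each oriented path from a specified first vertex. Its arcs are *forward* or *backward* relative to this traversal. An oriented path is *confined* if its first vertex is its least vertex and its last vertex is its greatest vertex.

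A *$b$-zigzag* is a confined oriented path consisting of some forward arcs (possibly none), then at least $b$ backward arcs, and then some forward arcs (possibly none).

**Lemma 7.** *Let $b\ge1$. Every ordered digraph $G$ with no $b$-zigzag satisfies*
$$\chi(G)\le z(b)=b(b+1)(3b-1).$$

*Proof.* A path of $b$ descending arcs, traversed in reverse, is a $b$-zigzag. So the descending arcs form an acyclic spanning subdigraph with no path of length $b$. This subdigraph is $b$-colourable, by the argument of Lemma 3.

Let $H$ be the spanning subdigraph formed by the ascending arcs. By taking a product colouring, it suffices to prove that
$$\chi(H)\le(b+1)(3b-1).\tag{3}$$

For each vertex $v$ we choose two sets.

- Among all sets $S$ with $v\notin S$ and $|S|\le b$, let $B^+(v)$ be one for which the greatest vertex reachable from $v$ in $H-S$ is as small as possible. Vertices less than $v$ do not affect reachability from $v$, so we may assume that all elements of $B^+(v)$ are greater than $v$.
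- Among all sets $S$ with $v\notin S$ and $|S|\le2b-1$, let $B^-(v)$ be one for which the least vertex that can reach $v$ in $H-S$ is as large as possible.

These choices have the following immediate consequences.

**(P+)** Suppose that $H-B^+(v)$ has a path from $v$ to $w$. Then, for every $S$ with $v\notin S$ and $|S|\le b$, the digraph $H-S$ has a path from $v$ to some vertex $w'\ge w$.

**(P−)** Suppose that $H-B^-(v)$ has a path from $w$ to $v$. Then, for every $S$ with $v\notin S$ and $|S|\le 2b-1$, the digraph $H-S$ has a path to $v$ from some vertex $w'\le w$.

**Claim.** *If $P$ is a path of length $b$ in $H$, from $s$ to $t$, then $P$ meets $B^+(s)\cup B^-(t)$.*

Suppose not. Apply (P+) with $v=s$, $w=t$ and $S=V(P)\setminus\{s\}$. We obtain a path $F$ in $H$ from $s$ to a vertex $y\ge t$, meeting $P$ only in $s$. In particular $y>t$.

Let $S'$ consist of the first $b$ vertices of $P$ and the first $b$ vertices of $F$ (all vertices of $F$ if it has fewer). Then $s\in S'$, $t\notin S'$ and $|S'|\le2b-1$. Apply (P−) with $v=t$ and $w=s$. We obtain a path $E$ in $H-S'$ from a vertex $x\le s$ to $t$. Since $s\in S'$, we have $x<s$.

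Let $p$ be the first vertex of $E$ that lies on $P\cup F$. Recall that vertices increase along each of $E$, $P$ and $F$. There are two cases.

*Case 1: $p$ lies on $P$.* All vertices of $P$ except $t$ are in $S'$, so $p=t$. Traverse $E$, then $P$ in reverse, and then $F$. This is an oriented path from $x$ to $y$ whose vertices all lie between $x$ and $y$. It is a $b$-zigzag.

*Case 2: $p$ lies on $F$.* Since $p\notin S'$, the path $F[s,p]$ has length at least $b$. Also $p<t$, because $p$ lies on $E$ and $t$ does not lie on $F$. Traverse $E[x,p]$, then $F[s,p]$ in reverse, and then $P$. This is an oriented path from $x$ to $t$ whose vertices all lie between $x$ and $t$. It is a $b$-zigzag.

Both cases contradict the hypothesis, which proves the claim.

We now prove (3). Process the vertices in decreasing order, and put each vertex $v$ into one of $b+1$ classes, avoiding the classes of the vertices of $B^+(v)$. Then every class $X$ satisfies
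$$B^+(v)\cap X=\emptyset\quad\text{for all }v\in X.\tag{4}$$

Fix a class $X$. Colour $H[X]$ greedily in increasing order, giving each vertex the least positive integer not used on its in-neighbours in $H[X]$. This colouring is proper, and every vertex has an in-neighbour in $H[X]$ of each smaller colour. (This is the standard way of finding trees in acyclic digraphs; compare [2].)

Suppose that some $t\in X$ receives a colour at least $3b$. Since $|B^-(t)|\le2b-1$, there are $b$ colours $c_1<\dots<c_b\le3b-1$ that do not occur on $B^-(t)\cap X$. Starting at $t$, successively choose in-neighbours in $H[X]$ of colours $c_b,c_{b-1},\dots,c_1$.

This gives a path of length $b$ in $H[X]$ from some vertex $s$ to $t$. It avoids $B^-(t)$ by the choice of colours, and it avoids $B^+(s)$ by (4). This contradicts the claim.

Thus each of the $b+1$ classes is $(3b-1)$-colourable in $H$, which proves (3). ∎

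## 5. All oriented cycles

Fix $a_1,b_1,\dots,a_q,b_q$ as in Theorem 2, and put
$$M=\sum_{i=1}^q\bigl(a_i+z(b_i)\bigr).$$

**Lemma 8.** *Let $(Y,A)$ be a layer over a strong set $R$ in a strong digraph $D$. If $\chi(Y)>M$, then $D$ contains a $c(a_1,b_1,\dots,a_q,b_q)$.*

*Proof.* Order $Y$ so that every arc of $A$ is ascending. Call a set $Z\subseteq Y$ *closed* if every arc of $A$ with its tail in $Z$ has its head in $Z$. If $Z$ is closed, then every path of $A$ starting in $Z$ stays in $Z$, so $A[Z]$ is a skeleton of $Z$.

Define sets
$$Y=Z_0\supseteq W_1\supseteq Z_1\supseteq\dots\supseteq W_q\supseteq Z_q$$
as follows.

- $W_i$ is the set of last vertices of paths of length at least $a_i$ in $A[Z_{i-1}]$.
- $Z_i$ is the set of last vertices of $b_i$-zigzags in the ordered digraph $D[W_i]$.

We check by induction that these sets are closed. The set $Z_0$ is closed. Suppose that $Z_{i-1}$ is closed. Appending an arc of $A$ to a path of $A[Z_{i-1}]$ gives a longer path of $A[Z_{i-1}]$, so $W_i$ is closed.

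Now let $v$ be the last vertex of a $b_i$-zigzag in $D[W_i]$, and let $v\to v'$ be an arc of $A$. Then $v'\in W_i$, and $v'$ is greater than every vertex of the zigzag. Appending this arc gives another $b_i$-zigzag in $D[W_i]$. So $Z_i$ is closed.

Lemma 3, applied to the skeleton $A[Z_{i-1}]$, gives
$$\chi(Z_{i-1}\setminus W_i)\le a_i.$$
By the definition of $Z_i$, the ordered digraph $D[W_i\setminus Z_i]$ has no $b_i$-zigzag. So Lemma 7 gives
$$\chi(W_i\setminus Z_i)\le z(b_i).$$
Summing these bounds, we get $\chi(Y\setminus Z_q)\le M$. Hence there is a vertex $y\in Z_q$.

Tracing the definitions backwards from $y$, we find a sequence
$$L_1,\ Q_1,\ L_2,\ Q_2,\ \dots,\ L_q,\ Q_q.$$
Here $L_i$ is a path of $A$ of length at least $a_i$, and $Q_i$ is a $b_i$-zigzag. Each piece ends where the next begins, and $Q_q$ ends at $y$.

Every piece is confined. The pieces therefore lie in consecutive intervals of the order, which overlap only at their endpoints. Their concatenation $Q$ is thus a confined oriented path from some vertex $x$ to $y$, with $x<y$.

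It remains to close the cycle. Take a path of $A$ from $y$ to a sink $y'$ of $A$; all its vertices are at least $y$. Take a path of $A$ from a source $x'$ of $A$ to $x$; all its vertices are at most $x$. Since $A$ is anchored and $R$ is strong, there is a path from $y'$ to $x'$ whose internal vertices all lie in $R$. These three paths form a directed path from $y$ to $x$ that meets $Q$ only in $x$ and $y$.

Together with $Q$, this path forms an oriented cycle. Its backward blocks are exactly the backward parts of $Q_1,\dots,Q_q$, and the $i$th has length at least $b_i$. The forward block preceding the $i$th backward block contains $L_i$, so it has length at least $a_i$. The cycle is a $c(a_1,b_1,\dots,a_q,b_q)$. ∎

**Proof of Theorem 2.** Let $D$ be a strong digraph with no $c(a_1,b_1,\dots,a_q,b_q)$. Choose a vertex $r$ and put $R_0=Y_0=\{r\}$. While $R_{i-1}\ne V(D)$, take a layer $(Y_i,A_i)$ over $R_{i-1}$ and put $R_i=R_{i-1}\cup Y_i$. By Lemma 4, each $R_i$ is strong, and the sets $Y_i$ partition $V(D)$.

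Lemma 8 gives $\chi(Y_i)\le M$ for $i\ge1$, and this is trivial for $i=0$. Since $N(R_i)\subseteq Y_{i+1}$, there is no arc between $Y_i$ and $Y_j$ when $j\ge i+2$. Using one palette for even indices and another for odd indices gives $\chi(D)\le2M$.

For the last assertion, let $C$ be an oriented cycle on $n$ vertices, and let $D$ be a strong digraph with no subdivision of $C$.

Suppose first that $C$ is not a directed cycle. Traverse it in a direction in which the number $B$ of backward arcs is at most $n/2$, and let $a_1,b_1,\dots,a_q,b_q$ be its block lengths. Then
$$\chi(D)\le 2(n-B)+8\sum_i b_i^3\le 2(n-B)+8B^3\le n+n^3.$$
The last inequality holds because $8B^3-2B$ is increasing for $B\ge1$.

If $C$ is directed, the assertion follows from Bondy's theorem. It also follows directly from the layering above. Every $R_{i-1}$-ear lies on a directed cycle, so by Lemma 4 no $A_i$ has a path of length $n$. Lemma 3 then gives $\chi(Y_i)\le n$, and so $\chi(D)\le 2n$. ∎

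## 6. Remaining questions

We have not determined the best constant in Theorem 1. The optimal bound lies between $k+\ell-1$ and $6k+3\ell-7$, and for $\ell=1$ the bound of [8] remains smaller than ours.

We also do not know whether Theorem 2 holds with a bound linear in $n$. The proof in Section 5 shows that this would follow from a bound $O(b)$ in Lemma 7.
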